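\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = MidnightBlue, urlcolor = BrickRed, citecolor = MidnightBlue}

\title[Period and index of generic elliptic normal curves]{A short computation of the period and index of generic elliptic normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Genus one curves; Severi--Brauer varieties; period and index}
\subjclass{14H45; 14C05; 16K20}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\SB}{\mathbf{SB}}
\newcommand{\Pic}{\mathbf{Pic}}
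\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\begin{abstract}
We give a short proof of Mackall's theorem on the period and index of the generic geometrically elliptic normal curve. The proof applies to the Severi--Brauer variety of any central simple algebra of degree $n\geq 3$ and exponent $m$, in any characteristic: the generic curve has period $n$ and index $nm$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The period and the index of a genus one curve, which go back to Lang and Tate \cite{LT}, are the least positive degrees of a rational divisor class and of a rational divisor. The index is a multiple of the period and a divisor of its square \cite{Lic69}. There is no other constraint, even for curves over number fields \cite{CS}.

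Mackall \cite{Mac} studied these invariants for the generic geometrically elliptic normal curve $C^{gen}_{n,m}$ on the Severi--Brauer variety of a generic algebra of degree $n\geq 3$ and exponent $m$. His main result \cite[Theorem 3.6]{Mac} says that
\[\per(C^{gen}_{n,m})=n\quad\mbox{and}\quad \ind(C^{gen}_{n,m})=nm,\]
provided that $m$ and $n$ have the same prime factors and the base field is infinite of characteristic not dividing $n$. The upper bounds are easy. For the lower bounds he shows that the curve is versal and specializes it, along chains of discrete valuation rings, to three test curves. One is an example of Lang and Tate, one comes from Galois cohomology and a theorem of Lichtenbaum \cite{Lic68}, and one comes from an index reduction formula for curves together with a theorem of Schofield and Van den Bergh \cite{SV}. We know of no other proof in the literature.

Here we obtain both lower bounds directly, with no test curves and no index reduction. The result (Theorem \ref{thm: main}) holds for every central simple algebra of degree $n\geq 3$ over every field, so the extra hypotheses above can also be dropped.

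The proof rests on two classical facts about a line bundle $M$ on an elliptic curve $J$. If the class of $M$ is fixed by $J[n]$, then $n$ divides $\deg M$. If the action of $J[n]$ lifts to $M$, then $n^2$ divides $\deg M$. To use them for a Severi--Brauer variety $X$, we move a single curve $J\subset \PP^{n-1}$ into $X$ by all isomorphisms $\PP^{n-1}\to X$. These isomorphisms form the complement of a determinant hypersurface $\Delta$, of degree $n$, in a twisted projective space of matrices $Y$. A divisor class of degree $d$ on the generic curve gives a $J[n]$-equivariant rational map from $Y$ to $\Pic^d_J$. This map is constant, so $n\mid d$. A divisor of degree $d$ gives a $J[n]$-stable divisor on $Y\times J$ of bidegree $(w,d)$ with $m\mid w$. Multiplying it by $n/m$ and subtracting $w/m$ copies of $\Delta\times J$ leaves bidegree $(0,dn/m)$, so $n^2\mid dn/m$.

The ingredients have earlier sources. The contrast between invariant and linearized line bundles underlies Mumford's theta groups \cite[\S 23]{Mum}, and O'Neil \cite{ON} and Clark \cite{Cla} applied theta groups and the homomorphism $J[n]\to\PGL_n$ to the period-index problem. The parametrization of elliptic normal curves by isomorphisms of projective spaces modulo $J[n]$ is developed by Antieau, Auel, and Scavia \cite[\S 2]{AAS}, who use it to find such curves over number fields. We need only a weak form of it, which we prove. The upper bounds are obtained as in \cite{Mac}. Our contribution is the argument for the lower bounds, in particular the use of $\Delta$ in Lemma \ref{lem: index}.

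Section \ref{sec: matrices} sets up $Y$ and the action of $J[n]$. Section \ref{sec: generic} defines the generic curve and proves the theorem. Appendix \ref{app} checks the standard fact that the generic algebra has exponent exactly $m$.\\

\noindent\textbf{Notation}.
\begin{itemize}[leftmargin=*]
\item $k$ is an arbitrary field, with separable and algebraic closures $k^s\subset\overline{k}$.
\item $A$ is a central simple $k$-algebra of degree $n\geq 3$ and exponent $m$, so that $m\mid n$, and $X=\SB(A)$ is its Severi--Brauer variety.\\
\end{itemize}

\noindent\textbf{Conventions}.
\begin{itemize}[leftmargin=*]
\item Genus one curves are smooth, projective, and geometrically connected.
\item Torsion subgroups, actions, and stability are meant scheme-theoretically. This matters only when the characteristic of $k$ divides $n$.
\end{itemize}

\section{Twisted spaces of matrices}\label{sec: matrices}
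Fix an isomorphism $\phi:\PP^{n-1}_{k^s}\to X_{k^s}$. It presents $X$ as the twist of $\PP^{n-1}$ by the Galois cocycle $c_\sigma=\phi^{-1}\circ{}^\sigma\phi\in\PGL_n(k^s)$. A line bundle on $X$ has \textit{degree $w$} if it becomes $\OO(w)$ over $k^s$. The class of $\OO(w)$ is Galois invariant, and the obstruction to descending it to a line bundle on $X$ is $w[A]\in \Br(k)$, up to sign \cite[\S 5.4]{GS}. Hence
\begin{equation}\label{eq: pic}
X\mbox{ has a line bundle of degree }w\quad\Longleftrightarrow\quad m\mid w.
\end{equation}

\begin{defn}
Let $\PP(M_n)$ be the projective space of nonzero $n\times n$ matrices up to scalars. We write $Y$ for its twist by the cocycle $c$, where $\PGL_n$ acts by left multiplication.
\end{defn}

Subschemes of $\PP(M_n)$ that are stable under left multiplication twist to subschemes of $Y$ defined over $k$. We use three of them.
\begin{itemize}[leftmargin=*]
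\item The invertible matrices give an open subscheme $T\subset Y$. The map $h\mapsto \phi\circ h$ identifies $T$ with the scheme of isomorphisms $\PP^{n-1}\to X$.
\item The equation $\det=0$ gives a divisor $\Delta\subset Y$, geometrically a hypersurface of degree $n$.
\item The matrices that vanish outside the first column give a copy of $X$ in $Y$, geometrically a linear subspace.
\end{itemize}
Right multiplication commutes with left multiplication, so $\PGL_n$ acts on $Y$ from the right. This action preserves $\Delta$, and on $T$ it is composition of maps.

Now let $J$ be an elliptic curve over $k$ with origin $o$, and write $t_a$ for translation by $a$. We recall two standard facts; see \cite[Theorems 2.1.2 and 2.3.1]{KM} and \cite[\S\S 12--13]{Mum}.
\begin{enumerate}[leftmargin=*, label=(E\arabic*)]
\item\label{E1} Let $M$ be a line bundle of degree $d$ on $J$ and let $S$ be a $k$-scheme. A point $a\in J(S)$ satisfies $t_a^*[M]=[M]$ in $\Pic_{J/k}(S)$ if and only if $da=0$.
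\item\label{E2} For $r\geq 1$, multiplication $[r]:J\to J$ has degree $r^2$ and is a torsor under $J[r]$. By descent, a $J[r]$-linearized line bundle on $J$ is a pullback along $[r]$, so its degree is divisible by $r^2$.
\end{enumerate}

Embed $J$ in $\PP^{n-1}$ by a basis of $\HH^0(J,\OO(no))$, and put $G=J[n]$. By \ref{E1} the group $G$ fixes the hyperplane class. Its translation action on $J$ therefore extends to $\PP^{n-1}$, through a homomorphism $\rho:G\to\PGL_n$. We let $G$ act on $Y$ and on $Y\times J$ by
\begin{equation}\label{eq: action}
a\cdot g=g\rho(a)^{-1},\qquad a\cdot(g,x)=(g\rho(a)^{-1},\,x+a).
\end{equation}
The subschemes $T\times J$ and $\Delta\times J$ are $G$-stable.

\section{The generic curve on a Severi--Brauer variety}\label{sec: generic}
Let $H$ be the open subscheme of the Hilbert scheme of $X$ parametrizing genus one curves that have degree $n$ in $X_{\overline{k}}\cong\PP^{n-1}_{\overline{k}}$. Let $\mathcal{C}\subset H\times X$ be the universal curve. Each elliptic curve $J\subset\PP^{n-1}$ as in Section \ref{sec: matrices} gives a cartesian square
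\begin{equation}\label{eq: square}
\begin{tikzcd}
T\times J\arrow{r}{\tilde{q}}\arrow{d} & \mathcal{C}\arrow{d}\\
T\arrow{r}{q} & H
\end{tikzcd}
\qquad\quad
\begin{aligned}
\tilde{q}(g,x)&=(g(J),g(x)),\\
q(g)&=g(J).
\end{aligned}
\end{equation}
Since $\rho(a)$ preserves $J$ and restricts to $t_a$ on it, both $q$ and $\tilde{q}$ are invariant under the actions (\ref{eq: action}).

The first assertion of the next proposition is well known, cf.\ \cite[Theorem 8]{Ein}. We prove it along with the second.

\begin{prop}\label{prop: hilb}
The scheme $H$ is smooth and geometrically irreducible. If $k$ is infinite and $U\subset H$ is a nonempty open subscheme, then there is an elliptic curve $J\subset\PP^{n-1}$ over $k$ for which $q^{-1}(U)$ is nonempty.
\end{prop}

\begin{proof}
Let $C_0\subset\PP^{n-1}_{\overline{k}}$ be a point of $H(\overline{k})$. By the Euler sequence, the normal bundle of $C_0$ is a quotient of $\OO_{C_0}(1)^{\oplus n}$, so its $\HH^1$ vanishes. Hence $H$ is smooth \cite[Theorem 1.1]{Har}.

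Let $B\subset\mathbb{A}^5_k$ be the open subscheme of nonsingular Weierstrass equations. Embed the corresponding curves $J_b$ in $\PP^{n-1}$ by the $n$ monomials $x^iy^j$ with $j\leq 1$ and $2i+3j\leq n$, which form a basis of $\HH^0(J_b,\OO(no))$. This defines a morphism
\[Q:B\times T\to H,\qquad (b,g)\mapsto g(J_b).\]
Over $\overline{k}$, the same formula extends $Q$ to the open set $W\subset B\times\PP(M_n)$ of pairs for which $g$, possibly singular, is defined along $J_b$ and restricts to a closed immersion of $J_b$. The extended map is surjective. Indeed, multiplication by $n$ on the Jacobian of $C_0$ is surjective, so $\OO_{C_0}(1)\cong\OO(no)$ for some point $o\in C_0$. Then $(C_0,o)\cong J_b$ for some $b$, and the coordinates on $C_0$ are linear combinations of the monomials above.

As $W$ is irreducible, $H_{\overline{k}}$ is irreducible and $Q$ is dominant. Thus $Q^{-1}(U)$ projects onto a nonempty open subset of $B$. If $k$ is infinite, this subset has a $k$-point $b$, and we take $J=J_b$.
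\end{proof}

\begin{defn}
The \textit{generic geometrically elliptic normal curve} on $X$ is the generic fiber $C_X$ of $\mathcal{C}\to H$. It is a genus one curve over $E=k(H)$.
\end{defn}

This is the curve considered by Mackall: the scheme $\mathrm{Ell}_n(X)$ of \cite[Definition 3.1]{Mac} is the union of the components of the Hilbert scheme whose generic points lie in $H$, so it is the closure of $H$.

\begin{exmp}\label{exmp: gen}
Given $n\geq 3$ and any positive divisor $m$ of $n$, embed $\Gamma=\SL_n/\mu_m$ in some $\GL_N$ over $k$ and put $R=\GL_N/\Gamma$. The $\Gamma$-torsor $\GL_N\to R$ induces a $\PGL_n$-torsor, hence a Severi--Brauer scheme over $R$. Its generic fiber is the \textit{generic Severi--Brauer variety} $X^{gen}_{n,m}=\SB(A^{gen}_{n,m})$ over $k(R)$. The curve $C^{gen}_{n,m}$ of \cite[Example 3.5]{Mac} is $C_X$ for $X=X^{gen}_{n,m}$. The algebra $A^{gen}_{n,m}$ has degree $n$ and, by Lemma \ref{lem: exp}, exponent $m$.
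\end{exmp}

For a genus one curve $C$ over a field $E$, the period $\per(C)$ is the positive generator of the group of integers $d$ with $\Pic^d_{C/E}(E)\neq\emptyset$. The index $\ind(C)$ is the greatest common divisor of the degrees of the closed points of $C$. It divides the degree of every line bundle on $C$.

\begin{thm}\label{thm: main}
Let $A$ be a central simple algebra of degree $n\geq 3$ and exponent $m$ over any field $k$, and let $X=\SB(A)$. Then
\[\per(C_X)=n\quad\mbox{and}\quad\ind(C_X)=nm.\]
In particular, over any base field and for every $m\mid n$, the curve $C^{gen}_{n,m}$ has period $n$ and index $nm$.
\end{thm}

\begin{proof}
Write $C=C_X$. The Galois invariant class $\OO(1)$ restricts to an $E$-point of $\Pic^n_{C/E}$, so $\per(C)\mid n$. By (\ref{eq: pic}) there is a line bundle of degree $m$ on $X$. Its restriction to $C$ has degree $nm$, so $\ind(C)\mid nm$.

For the opposite divisibilities we may assume that $k$ is infinite. Indeed, if $k$ is finite then $m=1$. Passing to $\overline{k}$ then leaves $n$ and $m$ unchanged and replaces $C$ by a base extension, whose period and index divide those of $C$.

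Suppose that $\Pic^d_{C/E}$ has an $E$-point, with $d\geq 1$. This point spreads out to a section $s$ of the relative Picard scheme $\Pic^d_{\mathcal{C}/H}$ (see \cite[Theorem 9.4.8]{Kle}) over a nonempty open $U\subset H$. By Proposition \ref{prop: hilb} we can choose $J$ so that the $G$-stable open subscheme $V=q^{-1}(U)$ is nonempty. Pulling $s$ back through (\ref{eq: square}) gives a morphism
\[f:V\to\Pic^d_{J/k},\qquad f(g)=(g|_J)^*\,s(q(g)).\]
Since $q$ is invariant, we have $f(g\rho(a))=t_a^*f(g)$ for all points $a$ of $G$. Lemma \ref{lem: period} below gives $n\mid d$. Hence $\per(C)=n$.

Next take a closed point of $C$, of degree $d$. Its closure $\mathcal{D}$ is a divisor on the smooth variety $\mathcal{C}$, and $\mathcal{D}$ is finite and flat of degree $d$ over some nonempty open $U\subset H$. Choose $J$ anew so that $q^{-1}(U)$ is nonempty. By (\ref{eq: square}), the locally principal subscheme $D=\tilde{q}^{-1}(\mathcal{D})$ of $T\times J$ is finite and flat of degree $d$ over $q^{-1}(U)$. It is therefore an effective divisor of degree $d$ on the generic fiber of $T\times J\to T$. Since $\tilde{q}$ is invariant, $D$ is $G$-stable. Lemma \ref{lem: index} below gives $nm\mid d$. Hence $\ind(C)=nm$.

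The last assertion is the case of Example \ref{exmp: gen}.
\end{proof}

It remains to prove the two lemmas. In both, $J\subset\PP^{n-1}$ is any elliptic curve over $k$, embedded as in Section \ref{sec: matrices}, and $G=J[n]$.

\begin{lem}\label{lem: period}
Let $d\geq 1$ and let $V\subset T$ be a nonempty $G$-stable open subscheme. Suppose that a morphism $f:V\to\Pic^d_{J/k}$ satisfies $f(g\rho(a))=t_a^*f(g)$ for all $k$-schemes $S$ and all $g\in V(S)$, $a\in G(S)$. Then $n\mid d$.
\end{lem}

\begin{proof}
We may take $k=\overline{k}$. Then $V$ is open in a projective space, and $\Pic^d_{J/k}$ is a genus one curve. Every rational map from a line to such a curve is constant, so $f$ is constant. Its value is fixed by $G$, so $G\subset J[d]$ by \ref{E1}. By \ref{E2} the map $[d]$ factors through $[n]$, and $n^2\mid d^2$.
\end{proof}

\begin{lem}\label{lem: index}
Let $D\subset T\times J$ be a $G$-stable effective divisor, of degree $d$ on the generic fiber of $T\times J\to T$. Then $nm\mid d$.
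\end{lem}

\begin{proof}
Let $\overline{D}$ be the schematic closure of $D$ in the smooth variety $Y\times J$. It is an effective Cartier divisor. It is $G$-stable because schematic closure commutes with flat pullback, and the action and the projection $G\times (Y\times J)\to Y\times J$ are both flat.

As $Y_{\overline{k}}$ is a projective space, we have
\[\OO(\overline{D})_{\overline{k}}\cong\OO(w)\boxtimes M\]
for an integer $w$ and a line bundle $M$ of degree $d$ on $J_{\overline{k}}$. The restriction of $\OO(\overline{D})$ to $X\times\{o\}\subset Y\times J$ is a line bundle of degree $w$ on $X$, defined over $k$. So $m\mid w$ by (\ref{eq: pic}), and we can form the divisor
\[Z=\frac{n}{m}\,\overline{D}-\frac{w}{m}\,(\Delta\times J).\]
The ideal sheaves of the $G$-stable divisors $\overline{D}$ and $\Delta\times J$ are $G$-linearized, hence so is $\OO(Z)$. Since $\Delta$ has degree $n$,
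\[\OO(Z)_{\overline{k}}\cong p^*M^{\otimes n/m},\]
where $p:(Y\times J)_{\overline{k}}\to J_{\overline{k}}$ is the projection. The map $p$ is $G$-equivariant and $p_*\OO=\OO$. By flat base change, $M^{\otimes n/m}\cong p_*\OO(Z)_{\overline{k}}$ inherits a $G$-linearization. Now \ref{E2} gives $n^2\mid dn/m$, that is, $nm\mid d$.
\end{proof}

\begin{rmk}
The index reduction formula \cite[Lemma 3.9]{Mac}, a main step of the original proof, is also a case of Theorem \ref{thm: main}. Let $F$ be the function field of $\SB((A^{gen}_{n,n})^{\otimes m})$, where $m\mid n$. The curve in that lemma is the generic curve on $(X^{gen}_{n,n})_F$. By Amitsur's theorem \cite[Theorem 5.4.1]{GS}, the Brauer classes split by $F$ are the multiples of $m[A^{gen}_{n,n}]$, so $(A^{gen}_{n,n})_F$ has exponent $m$. The curve therefore has index $nm$ and period $n$. In \cite{Mac} its period is computed only when $n/m$ is squarefree.
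\end{rmk}

\appendix
\section{On the generic algebra}\label{app}
The following standard fact is used only to see that Theorem \ref{thm: main} applies to Example \ref{exmp: gen} with the expected value of $m$.

\begin{lem}\label{lem: exp}
The algebra $A^{gen}_{n,m}$ has exponent $m$.
\end{lem}

\begin{proof}
The central extension $1\to\mu_{n/m}\to\Gamma\to\PGL_n\to 1$ is the pushout of $1\to\mu_n\to\SL_n\to\PGL_n\to 1$ along the $m$th power map. So, for an algebra $A'$ of degree $n$ over a field $F\supset k$, the obstruction to lifting its $\PGL_n$-torsor to $\Gamma$ is
\[m[A']\in\HH^2_{\mathrm{fppf}}(F,\mu_{n/m})\subset\Br(F).\]
In particular, the exponent $e$ of $A^{gen}_{n,m}$ divides $m$.

For the converse, let $\sigma$ permute the variables of $L=k(x_1,\dots,x_m)$ cyclically, and put $F=L^\sigma(t)$. The $r$th tensor power of the cyclic algebra $(L(t)/F,\sigma,t)$ is split exactly when $t^r$ is a norm from $L(t)$ \cite[\S 4.7]{GS}. Norms have $t$-adic valuation divisible by $m$, so this algebra of degree $m$ has exponent $m$. Let $A'$ be the algebra of square matrices of size $n/m$ over it. By the first paragraph, $A'$ comes from a $\Gamma$-torsor. Since $\HH^1(F,\GL_N)$ is trivial, that torsor is the fiber of $\GL_N\to R$ over an $F$-point. Thus $A'$ is a pullback of the Azumaya algebra $\mathcal{A}$ on $R$ defined by $\GL_N\to R$, whose generic fiber is $A^{gen}_{n,m}$.

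Because $R$ is a smooth variety, the map $\Br(R)\to\Br(k(R))$ is injective \cite[Corollary IV.2.6]{Mil}. Hence $e[\mathcal{A}]=0$, so $e[A']=0$ and $m\mid e$.
\end{proof}

\end{document}
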